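\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\BF{{\mathbf F}}
\newcommand\BR{{\mathbf R}}
\newcommand\BZ{{\mathbf Z}}
\newcommand\kb{k^{\textup{sep}}}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\Res{Res}

\begin{document}

\title[Isogeny classes without principal polarizations]
      {A short proof of Howe's theorem on isogeny classes
       without principal polarizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Abelian variety, isogeny, polarization, restriction of scalars}
\subjclass[2020]{Primary 14K02; Secondary 11G10, 14K15}

\begin{abstract}
Let $E$ be an elliptic curve over a field $k$, and let $X$ be the trace-zero
part of its restriction of scalars along a cyclic extension of odd prime
degree~$p$. Howe proved that if $E$ has neither complex multiplication nor a
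$p$-isogeny over~$k$, then $X$ is simple and $p^2$ divides the degrees of all
polarizations in its isogeny class. We deduce both assertions from two
properties of the diagonal copy of $E[p]$ in~$X$: it lies in every nonzero
Galois submodule of~$X[p]$, and it lies in the kernel of every polarization
of~$X$. The first holds because a commutator has trace zero, and the second
because an odd function on $\BZ/p\BZ$ sums to zero.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Over an algebraically closed field, every abelian variety is isogenous to one
with a principal polarization. Over other fields this can fail, and it can even
happen that one prime divides the degrees of all the polarizations in an isogeny
class. Howe~\cite{Howe} found a particularly simple family of such isogeny
classes. In this paper we give a short proof of his theorem, under his original
hypotheses.

We first recall his terminology. Fix an odd prime~$p$. An elliptic curve $E$
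over a field $k$ is \emph{$p$-isolated} if $\End E=\BZ$ and $E$ is not the source
of any isogeny of degree $p$ over~$k$. Given a finite Galois extension $\ell/k$,
the kernel of the trace map $\Res_{\ell/k}E_\ell\to E$ is called the
\emph{reduced restriction of scalars} of $E$ from $\ell$ to~$k$.

\begin{theorem}[{Howe \cite[Theorem~1.1]{Howe}}]
\label{Tmain}
Suppose that $\ell/k$ is a Galois extension of odd prime degree~$p$ and that $E$
is a $p$-isolated elliptic curve over~$k$. Then the reduced restriction of
scalars $X$ of $E$ from $\ell$ to $k$ is simple. Moreover, if $Y$ is isogenous
to $X$ and $\lambda$ is a polarization of~$Y$, then $p^2$ divides $\deg\lambda$.
\end{theorem}

\noindent
(Howe also asks that $k$ be \emph{$p$-admissible}, which means only that such
$\ell$ and $E$ exist.)

The proof occupies Part~\ref{Pproof}. In Section~\ref{Scoordinates} we write the
points of $X$ as $p$-tuples of points of $E$ with sum zero; the constant tuples
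form a subgroup $D$ of order~$p^2$. In Section~\ref{Sisogenies} we show that
every nonzero Galois submodule of $X[p]$ contains~$D$. Because $D$ is the kernel
of an endomorphism, it follows that every variety in the isogeny class can be
reached from $X$ by an isogeny of degree prime to~$p$. In
Section~\ref{Spolarizations} we show that every polarization of $X$ kills~$D$.
Both halves of the theorem then follow in a few lines, in Section~\ref{Sproof}.

Howe's own proof is a parity argument. He identifies $\End X$ with the ring of
integers of the $p$th cyclotomic field, expresses degrees as norms, constructs a
polarization of degree~$p^2$ by descent, and uses the Rosati involution and the
maximal real subfield to show that all polarizations of $X$ have degrees of the
form~$p^2n^4$. He then passes to isogenous varieties by counting Jordan--H\"older
factors modulo~$2$, with the help of Cartier duality. None of these steps is
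needed here. We do take two things from his paper: the subgroup~$D$, which occurs
as the kernel of $\zeta-1$ in the proof of his Lemma~2.8, and the statement of
his Lemma~2.3, which is our Lemma~\ref{LnoCM} and for which we give a shorter
proof. The subgroup $D$ also plays a central role in the work of Mazur and Rubin
on Selmer ranks \cite[Proposition~4.1 and Remark~4.2]{MR}.

The first isogeny classes in which a given prime divides the degree of every
polarization are due to Silverberg and Zarhin~\cite{SZ1}. Our plan of controlling
the isogeny class at~$p$ before looking at polarizations is close in spirit to
their later method \cite[Lemma~3.4 and Theorem~5.2]{SZ2}, which decomposes the
Galois-stable lattices and invariant pairings on a Tate module as tensor
products. That method handles many more twists, but it does not give all of
Theorem~\ref{Tmain}: it requires $E[p]$ to be absolutely simple over
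$k(\mu_{p^\infty})$, and $\ell$ to be linearly disjoint from $k(E[p^\infty])$.
The trace argument of Lemma~\ref{Lsubmodule} needs neither assumption. For
general criteria for the simplicity of twists, see Bartel~\cite{Bartel}.

\medskip\noindent
\textbf{Conventions and notation.}
Homomorphisms, polarizations, and subvarieties are understood to be defined over
the base field of the varieties concerned. A subscript $\ell$ indicates base
extension to~$\ell$, and a hat indicates the dual of a variety or of a
homomorphism. Points have coordinates in a separable closure $\kb$ of $k$
containing~$\ell$, and we identify finite \'etale commutative group schemes with
their Galois modules of points. Besides the formal properties of duals and
quotients, we use the following textbook facts.
\begin{enumerate}
\item[(a)] The endomorphism ring of an elliptic curve is a free $\BZ$-module of
  rank $1$, $2$, or~$4$ (see \cite[\S III.9]{Silverman}).
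\item[(b)] Polarizations are self-dual. If $\varphi\colon X\to Y$ is an isogeny
  and $\lambda$ is a polarization of~$Y$, then
  $\widehat{\varphi}\lambda\varphi$ is a polarization of $X$ of degree
  $(\deg\varphi)^2\deg\lambda$ (see \cite{Milne,Mumford}).
\item[(c)] A nonzero abelian variety that is not simple is isogenous to a product
  of two nonzero abelian varieties (Poincar\'e; see
  \cite[Proposition~12.1]{Milne}).
\end{enumerate}

\section{The diagonal subgroup of a reduced restriction of scalars}
\label{Pproof}

\subsection{Coordinates on the reduced restriction of scalars}
\label{Scoordinates}
From now on $p$, $\ell/k$, $E$, and $X$ are as in Theorem~\ref{Tmain}. The
characteristic of $k$ is not~$p$, for otherwise the Frobenius map
$E\to E^{(p)}$ would be an isogeny of degree~$p$. So $E[p]$ is a two-dimensional
vector space over~$\BF_p$. It is a simple Galois module, since a stable line
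would be the kernel of an isogeny of degree~$p$.

Fix an element $\sigma$ of $\Gal(\kb/k)$ that restricts to a generator of
$\Gal(\ell/k)$. Over~$\ell$, the restriction of scalars becomes a product of
copies of~$E_\ell$, one for each embedding $\sigma^i$ of~$\ell$, and the trace
map becomes the sum. Thus
\[
X_\ell=\Bigl\{(x_i)_{i\in\BZ/p\BZ}\in E_\ell^{\,p} : \sum_i x_i=0\Bigr\}.
\]
The group $\Gal(\kb/\ell)$ acts on the points of $X$ coordinatewise, while
$\sigma$ acts by
\begin{equation}
\label{Eaction}
(\sigma x)_i=\sigma(x_{i-1}).
\end{equation}

The shift $(\zeta x)_i=x_{i-1}$ commutes with this action, so it is an
endomorphism of~$X$, and so is the difference operator $\Delta=1-\zeta$. The
scheme-theoretic kernel of $\Delta$ is the \emph{diagonal subgroup}
\[
D=\{(P,\ldots,P) : P\in E[p]\}\cong E[p].
\]
Hence $D$ is a simple Galois module, and $\Delta$ is an isogeny of degree~$p^2$.
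On $X[p]$ we have $\Delta^p=1-\zeta^p=0$.

\subsection{Galois submodules and isogenies}
\label{Sisogenies}
This section uses only the absence of $p$-isogenies. Its first lemma rests on the
classical remark that the identity cannot be a commutator of two matrices unless
its trace is zero.

\begin{lemma}
\label{Lsubmodule}
Every nonzero Galois submodule $H$ of $X[p]$ contains~$D$.
\end{lemma}

\begin{proof}
Suppose that $H$ does not contain~$D$. Then $H\cap D=0$ because $D$ is simple, so
$\Delta$ is injective on $H$ and $\Delta H$ is again a nonzero submodule. If
$\Delta H$ does not contain $D$ either, replace $H$ by $\Delta H$ and repeat.
This process stops because $\Delta$ is nilpotent on~$X[p]$. We may therefore
assume that $\Delta$ is injective on $H$ and that $\Delta H\supseteq D$.

For each $P\in E[p]$ there is now exactly one $x\in H$ with
$\Delta x=(P,\ldots,P)$. In other words, $H$ contains exactly one arithmetic
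progression with common difference~$P$, say
\[
x_i=u(P)+iP.
\]
By uniqueness, the map $u\colon E[p]\to E[p]$ is additive, hence
$\BF_p$-linear. By~\eqref{Eaction}, the element $\sigma x$ of $H$ has coordinates
$\sigma u(P)+(i-1)\sigma P$. It is thus the progression with common
difference~$\sigma P$, and taking $i=0$ gives
$u(\sigma P)=\sigma u(P)-\sigma P$. As operators on $E[p]$, then,
\[
\sigma u\sigma^{-1}-u=1.
\]
Taking traces gives $0=2$ in~$\BF_p$, which is false because $p$ is odd.
\end{proof}

\begin{lemma}
\label{Lisogeny}
If $Y$ is isogenous to~$X$, then there is an isogeny $X\to Y$ of degree prime
to~$p$.
\end{lemma}

\begin{proof}
Take an isogeny $\varphi\colon X\to Y$ of least degree. If $p$ divides this
degree, then $X[p]\cap\ker\varphi$ is nonzero, so it contains $D=\ker\Delta$ by
Lemma~\ref{Lsubmodule}. Then $\varphi=\psi\Delta$ for an isogeny
$\psi\colon X\to Y$ of smaller degree, a contradiction.
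\end{proof}

\subsection{Kernels of polarizations}
\label{Spolarizations}
We now bring in the hypothesis that $\End E=\BZ$.

\begin{lemma}
\label{LnoCM}
We have $\End E_\ell=\BZ$.
\end{lemma}

\begin{proof}
The action of $\sigma$ on $(\End E_\ell)\otimes\BR$ satisfies $\sigma^p=1$. The
eigenvalue $1$ occurs once, because $\End E=\BZ$. The other eigenvalues are not
real, because $p$ is odd, so they come in conjugate pairs. The rank of
$\End E_\ell$ is therefore odd, and by~(a) it is~$1$.
\end{proof}

\begin{lemma}
\label{Lkernel}
Every polarization $\mu$ of $X$ kills~$D$.
\end{lemma}

\begin{proof}
For $i\in\BZ/p\BZ$, let $f_i\colon E_\ell\to X_\ell$ send $P$ to the tuple with
$P$ in position~$i$, with $-P$ in position~$i+1$, and with $0$ elsewhere. Then
$\sum_i f_i=0$, and $f_i^\sigma=f_{i+1}$ by~\eqref{Eaction}. The maps
$f_1,\ldots,f_{p-1}$ define an isomorphism $E_\ell^{\,p-1}\to X_\ell$, whose
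inverse is given by the partial sums $x_1+\cdots+x_j$. Its dual is also an
isomorphism, so it is enough to show that each $\widehat{f_j}\,\mu$ kills~$D$.

Let $\theta\colon E\to\widehat{E}$ be the principal polarization. By
Lemma~\ref{LnoCM}, each map $\widehat{f_j}\,\mu f_i$ is an integer multiple
of~$\theta$. Conjugating by $\sigma$ shows that this integer depends only on
$i-j$, so we may write
\[
\widehat{f_j}\,\mu f_i=a_{i-j}\,\theta.
\]
Summing over $i$ gives $\sum_i a_i=0$. Dualizing gives $a_{-i}=a_i$, so
$\sum_i i\,a_i=0$ in~$\BF_p$: the terms for $i$ and $-i$ cancel.

Now let $P\in E[p]$. The $j$th coordinate of $\sum_i f_i(iP)$ is
$jP-(j-1)P=P$, so this sum is $(P,\ldots,P)$. Therefore
\[
\widehat{f_j}\,\mu(P,\ldots,P)
  =\Bigl(\sum_i i\,a_{i-j}\Bigr)\theta(P)
  =\Bigl(\sum_i i\,a_i+j\sum_i a_i\Bigr)\theta(P)=0.\qedhere
\]
\end{proof}

\noindent
\textbf{Remark.}
The formula $(P,\ldots,P)=\sum_i f_i(iP)$ is the reduction modulo $p$ of the
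familiar telescoping identity for Kolyvagin's derivative operator
$\sum_i i\,\sigma^i$.

\subsection{Proof of Theorem~\ref{Tmain}}
\label{Sproof}
Suppose that $X$ is not simple. By~(c), it is isogenous to a product
$Y_1\times Y_2$ of nonzero abelian varieties, and Lemma~\ref{Lisogeny} gives an
isomorphism of Galois modules $X[p]\cong Y_1[p]\oplus Y_2[p]$. So $X[p]$ has two
nonzero submodules with zero intersection. This is impossible, since both contain
$D$ by Lemma~\ref{Lsubmodule}. Hence $X$ is simple.

Now let $\lambda$ be a polarization of a variety $Y$ isogenous to~$X$. Use
Lemma~\ref{Lisogeny} to choose an isogeny $\varphi\colon X\to Y$ of degree prime
to~$p$. By Lemma~\ref{Lkernel}, the polarization
$\widehat{\varphi}\lambda\varphi$ of $X$ kills~$D$, so $p^2$ divides its degree
$(\deg\varphi)^2\deg\lambda$. Hence $p^2$ divides $\deg\lambda$.
\qed

\begin{thebibliography}{9}

\bibitem{Bartel}
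A.~Bartel, \emph{Simplicity of twists of abelian varieties},
Acta Arith. \textbf{171} (2015), 15--22.

\bibitem{Howe}
E.~W.~Howe, \emph{Isogeny classes of abelian varieties with no principal
polarizations}, pp.~203--216 in: Moduli of Abelian Varieties (C.~Faber,
G.~van der Geer, F.~Oort, eds.), Progr. Math. \textbf{195}, Birkh\"auser, Basel,
2001. Also arXiv:math/0002232, with a 2022 corrigendum that does not affect
Theorem~1.1.

\bibitem{MR}
B.~Mazur and K.~Rubin, \emph{Finding large Selmer rank via an arithmetic theory
of local constants}, Ann. of Math. (2) \textbf{166} (2007), 579--612;
arXiv:math/0512085.

\bibitem{Milne}
J.~S.~Milne, \emph{Abelian varieties}, pp.~103--150 in: Arithmetic Geometry
(G.~Cornell, J.~H.~Silverman, eds.), Springer, New York, 1986.

\bibitem{Mumford}
D.~Mumford, \emph{Abelian Varieties}, 2nd ed., Oxford University Press, 1974.

\bibitem{SZ1}
A.~Silverberg and Yu.~G.~Zarhin, \emph{Polarizations on abelian varieties and
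self-dual $\ell$-adic representations of inertia groups},
Compositio Math. \textbf{126} (2001), 25--45; arXiv:math/9902164.

\bibitem{SZ2}
A.~Silverberg and Yu.~G.~Zarhin, \emph{Polarizations on abelian varieties},
Math. Proc. Cambridge Philos. Soc. \textbf{133} (2002), 223--233;
arXiv:math/0002253.

\bibitem{Silverman}
J.~H.~Silverman, \emph{The Arithmetic of Elliptic Curves}, 2nd ed.,
Grad. Texts in Math. \textbf{106}, Springer, 2009.

\end{thebibliography}

\end{document}
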